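\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nr}{Nr}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fi}{F_\infty}
\newcommand{\Ci}{\mathbb{C}_\infty}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\bH}{\mathbf{H}}
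\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Singular units and Drinfeld modules of arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{11G09, 11G15, 11G50}

\keywords{Drinfeld modules; singular moduli; unit equations; Kronecker limit formula}

\begin{abstract}
Let $q\geq 3$ and $r\geq 2$. A Drinfeld module $\phi_T=Tx+g_1x^q+\cdots+g_rx^{q^r}$ has the invariant $j(\phi)=g_1^{(q^r-1)/(q-1)}/g_r$. We prove that $j(\phi)$ is an algebraic unit for only finitely many $\phi$ of rank $r$ with complex multiplication by a maximal order. This is an analogue, on a modular variety of any dimension, of Habegger's theorem on singular units. It follows from a lower bound for the radical of $j(\phi)$ which is linear in the genus of the field of complex multiplication. For $q\geq 7$ the result is effective.
\end{abstract}

\maketitle

\section{Introduction}

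\subsection{Motivation}
The $j$-invariant of an elliptic curve with complex multiplication is an algebraic integer. Answering a question of Masser, Habegger \cite{Habegger} proved that only finitely many of these singular moduli are units. Bilu, Habegger and K\"uhne \cite{BHK} then showed that none is a unit, and Herrero, Menares and Rivera-Letelier \cite{HMR} proved finiteness for $S$-units. For Drinfeld modules of rank $2$, the analogue of Habegger's theorem is due to Angl\`es, Armana, Bosser and Pazuki \cite{AABP}, and the $S$-unit problem is studied by Baker, Pazuki and P\'erez-Pi\~na \cite{BPP}.

The question makes sense in every rank. The $j$-invariant of a Drinfeld module
$$
\phi_T(x)=Tx+g_1x^q+\cdots+g_rx^{q^r}
$$
is $j(\phi)=g_1^{(q^r-1)/(q-1)}/g_r$. It is the first of the basic invariants of Potemine \cite{Potemine}, and it is integral over $\F_q[T]$ when $\phi$ has complex multiplication. As far as we know, it has not been decided for any $r\geq 3$ whether there are only finitely many units among these values.

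Habegger's argument uses the equidistribution of CM points, and a lower bound for their distance to the point $j=0$. Equidistribution is available for Drinfeld modules of rank $2$; see \cite{Saettone}. For $r\geq 3$, however, $j$ vanishes on a hypersurface in a modular variety of dimension $r-1$, and we know of no suitable lower bound for the distance from a CM point to this hypersurface.

In this article we solve the problem in every rank, for maximal orders and $q\geq 3$, by a method which needs neither ingredient. If a singular modulus is a unit, then its Galois conjugates give solutions of the unit equation in a Hilbert class field. We show that the heights of these solutions are larger than Mason's inequality permits.

\subsection{Notation}
\begin{itemize}
\item $\F_q$ is a finite field of characteristic $p$, $A=\F_q[T]$, and $F=\F_q(T)$.
\item $\Fi$ is the completion of $F$ for the absolute value with $|T|=q$, and $\Ci$ is a completed algebraic closure of $\Fi$. We take $\bar F\subset \Ci$.
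\item $\log$ is the logarithm to the base $q$.
\item $r\geq 2$ is fixed, $N_l=(q^l-1)/(q-1)$, and $N=N_r$.
\item Constants implied by $O(\cdot)$ and $\ll$ are effectively computable and depend only on $q$ and $r$.
\item Let $L/F$ be finite, and let $w$ be a place of $L$ above the place $w_0$ of $F$. Then $\deg w$ is its degree over $\F_q$, the absolute value $|\cdot|_w$ extends the normalized one at $w_0$, and $n_w=[L_w:F_{w_0}]/[L:F]$. For $z\in L^\times$ we have $\sum_w n_w\log|z|_w=0$, and we put
$$h(z)=\sum_w n_w\log\max(1,|z|_w).$$
\item A \textit{lattice} is a discrete finitely generated $A$-submodule $\La\subset\Ci$. Its exponential function is $e_\La(x)=x\prod_{0\neq \la\in\La}(1-x/\la)$, and its Drinfeld module $\phi^\La$ is defined by $e_\La(Tx)=\phi_T^\La(e_\La(x))$. If $\La$ has rank $r$, we write $g_l(\La)$ for the coefficients of $\phi^\La_T$, and put $\Delta(\La)=g_r(\La)$ and $j(\La)=j(\phi^\La)$. We have $g_l(c\La)=c^{1-q^l}g_l(\La)$.
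\item $K\subset\bar F$ is an extension of $F$ of degree $r$ with only one place above $\infty$. Its genus is $g_K$, and $O_K$ is the integral closure of $A$ in $K$. Up to isomorphism, the rank $r$ modules with complex multiplication by $O_K$ are the $\phi^\fa$, where $\fa$ is a fractional ideal of $O_K$.
\item $H$ is the maximal unramified abelian extension of $K$ in which the infinite place splits completely.
\item $K$ is \textit{$T$-split} if $TO_K=\fP_1\cdots\fP_r$ with distinct primes $\fP_i$. Such a field is separable over $F$ and has constant field $\F_q$.
\end{itemize}

\subsection{Main results}
In Section \ref{sL}, we estimate the coefficients of $\phi^\La$ in terms of the successive minima of $\La$. We also note that $g_1(\La')-g_1(\La)$ is essentially a power of a torsion point when $\La'$ has index $q$ in $\La$.

In Section \ref{sCM}, we specialize to ideals of $O_K$. We show that $j(O_K)$ is a unit above $T$ exactly when $K$ is $T$-split. For such $K$ we define the \textit{radical}
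$$
\rad(K)=\frac{1}{[H:F]}\sum_{w}\deg w,
$$
where $w$ runs over the finite places of $H$ with $|j(O_K)|_w<1$. We then estimate the average size of $\Delta$ over the ideal classes, using the Kronecker limit formula.

In Section \ref{sUE}, we apply Mason's inequality and obtain an effective lower bound for $\rad(K)$ when $q\geq 7$. This argument loses a constant factor at the ideal classes where $g_1$ and $\Delta$ are both small. In Section \ref{sB}, we prove that the loss is asymptotically negligible. In Section \ref{sP}, we combine this with a second unit equation and complete the proofs of the following theorems.

\begin{thm}\label{thmA}
Let $q\geq 3$ and $r\geq 2$. Let $S$ be a finite set of primes of $A$ which omits at least one prime of degree $1$. Up to isomorphism, there are only finitely many Drinfeld modules $\phi$ of rank $r$ over $\bar F$, with complex multiplication by a maximal order, for which $j(\phi)$ is an $S$-unit. In particular, there are only finitely many for which $j(\phi)$ is a unit.
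\end{thm}

\begin{thm}\label{thmB}
Let $K$ run over the $T$-split fields of degree $r$.
\begin{enumerate}
\item If $q\geq 7$, then
$$\rad(K)\geq \frac{q-5}{5r}\, g_K-O(1).$$
\item If $q\geq 3$, then
$$\liminf_{g_K\to\infty}\frac{\rad(K)}{g_K}\geq \frac{3q-7}{6r}.$$
\end{enumerate}
\end{thm}

Thus, for $q\geq 7$, the genera of the fields occurring in Theorem \ref{thmA} are effectively bounded.

\subsection{Some remarks about the method}
The idea of applying an $abc$ inequality to singular moduli in a Hilbert class field is due to Granville and Stark \cite{GS}. They deduced from a uniform $abc$ conjecture that odd quadratic characters have no Siegel zeros. Over function fields both the $abc$ inequality and the Riemann hypothesis are theorems, and their comparison gives information about the radical. The relation between heights of CM Drinfeld modules and logarithmic derivatives of zeta functions is due to Wei \cite{Wei}; we include a proof of the case that we need. The auxiliary form in Section \ref{sB} comes from a dimension count of a kind familiar in Diophantine approximation; cf.\ \cite{MR}. The valuation argument in that section is modeled on the theory of canonical subgroups and on the degree function of Fargues \cite{Fargues}.

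Two cases are not settled here. For $q=2$ the height of our solution of the unit equation is too small to give a contradiction. For non-maximal orders the ring class field is ramified over $K$, and its genus can be too large for our comparison. For $r=2$ and $S=\emptyset$ both cases are covered by \cite{AABP}. The condition on $S$ in Theorem \ref{thmA} is used only to produce a completely split prime of degree $1$.

\section{Lattices and the discriminant function}\label{sL}

\subsection{Successive minima}
A lattice $\La$ of rank $s$ has an $A$-basis $\la_1,\dots,\la_s$ with $|\la_1|\leq\cdots\leq|\la_s|$ and
$$
\Big|\sum a_i\la_i\Big|=\max_i |a_i||\la_i|\qquad\text{for all } a_i\in\Fi;
$$
see \cite{Taguchi}, \cite{Gekeler}. We call such a basis \textit{orthogonal}. The numbers $m_i=m_i(\La)=|\la_i|$ are the successive minima of $\La$. Put $V(\La)=m_1\cdots m_s$. Then $V(\La')=[\La:\La']V(\La)$ for a sublattice of finite index, and $V(\La)\leq |y_1|\cdots|y_s|$ for linearly independent $y_1,\dots,y_s\in\La$.

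In the rest of this section $\La$ has rank $r$. Using an orthogonal basis, we get
\begin{equation}\label{eqCount}
\prod_{i}\max(1,X/m_i)\leq \#\{\kappa\in\La : |\kappa|\leq X\}\leq q^r\prod_i\max(1,X/m_i).
\end{equation}
Define
$$
\mu(\La)=V(\La)/m_1^r\geq 1,\qquad \nu(\La)=m_r^r/V(\La)\geq 1.
$$
If $T\La\subset\La'\subset\La$, then $m_i(\La)\leq m_i(\La')\leq qm_i(\La)$. Hence $\nu(\La)\ll\nu(\La')\ll\nu(\La)$.

\begin{lem}\label{lemExp}
Let $\La'\subset\La$ be a sublattice. Let $\la\in\Ci-\La'$ be a shortest element of the coset $\la+\La'$. Then
\begin{equation}\label{eqExp}
|e_{\La'}(\la)|=|\la|\prod_{\substack{\kappa\in\La'\\ 0<|\kappa|<|\la|}}|\la/\kappa|.
\end{equation}
If $|\la|\leq m_k(\La)$, then
$$
\log\frac{|e_{\La'}(\la)|}{m_1(\La)}\leq O\Big(\prod_{i\leq k}\frac{m_k(\La)}{m_i(\La)}\Big).
$$
\end{lem}
\begin{proof}
The minimality of $\la$ gives $|\la-\kappa|=\max(|\la|,|\kappa|)$ for $\kappa\in\La'$, and \eqref{eqExp} follows. Put $\Pi=\prod_{i\leq k}m_k/m_i$. The logarithm of the product in \eqref{eqExp} is at most
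$$
\sum_{n\geq 0}\#\{\kappa\in\La: 0<|\kappa|\leq q^{-n}m_k\}.
$$
The $n$-th term vanishes unless $q^{-n}m_k\geq m_1$, and then it is at most $q^{r-n}\Pi$ by \eqref{eqCount}. Finally, $\log(|\la|/m_1)\leq m_k/m_1\leq\Pi$.
\end{proof}

Let $\mathcal T$ be a set of shortest representatives of the nonzero classes in $T^{-1}\La/\La$. Then
\begin{equation}\label{eqProd}
\phi_T^\La(x)=Tx\prod_{\la\in\mathcal T}\Big(1-\frac{x}{e_\La(\la)}\Big).
\end{equation}
We have $m_1/q\leq|\la|\leq m_r$ for $\la\in\mathcal T$. So, by Lemma \ref{lemExp}, every nonzero $T$-torsion point $y$ of $\phi^\La$ satisfies
\begin{equation}\label{eqTors}
-1\leq \log(|y|/m_1)\leq O(\nu(\La)).
\end{equation}
In particular,
\begin{equation}\label{eqCoeff}
|g_l(\La)|\ll m_1^{1-q^l},\qquad 1\leq l\leq r.
\end{equation}

\subsection{The first and last coefficients}
Let $E(\La)$ be the coefficient of $x^q$ in $e_\La(x)$. The functional equation of $e_\La$ gives $g_1(\La)=(T^q-T)E(\La)$, and its product expansion gives $|E(\La)|\leq m_1^{1-q}$. We measure the smallness of $E$ and $\Delta$ by
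\begin{align*}
v(\La)&=-\log|E(\La)|-(q-1)\log m_1\ \geq 0,\\
t(\La)&=-\frac{1}{q^r-1}\log|\Delta(\La)|-\log m_1.
\end{align*}
The functions $\mu,\nu,v,t$ are unchanged when $\La$ is scaled, and
\begin{equation}\label{eqLogj}
\frac1N\log|j(\La)|=q-v(\La)+(q-1)t(\La).
\end{equation}

\begin{lem}\label{lemNu}
We have $\nu(\La)\leq q^{3r}(t(\La)+2)$.
\end{lem}
\begin{proof}
By \eqref{eqProd},
$$
(q^r-1)t(\La)=-1+\sum_{\la\in\mathcal T}\log(|e_\La(\la)|/m_1).
$$
Every summand is at least $-1$. We may assume $\la_r/T\in\mathcal T$. By \eqref{eqCount}, there are at least $q^{-2r}\nu(\La)-1$ nonzero $\kappa\in\La$ with $|\kappa|\leq m_r/q^2$. By \eqref{eqExp}, the summand for $\la_r/T$ is therefore at least $q^{-2r}\nu(\La)-2$. Thus $(q^r-1)t(\La)\geq q^{-2r}\nu(\La)-q^r-1$, which implies the claim.
\end{proof}

\begin{lem}\label{lemIsog}
Let $\La'$ and $\La''$ be distinct sublattices of index $q$ in $\La$, both containing $T\La$.
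\begin{enumerate}
\item Let $\la\in\La-\La'$ and $\beta=e_{\La'}(\la)^{1-q}$. Then $x-\beta x^q$ is an isogeny $\phi^{\La'}\to\phi^\La$, and
$$
E(\La')-E(\La)=\beta,\qquad \Delta(\La)=\Delta(\La')^q\beta^{1-q^r}.
$$
\item There are $\F_q$-linearly independent $T$-torsion points $y',y''$ of $\phi^{\La'\cap\La''}$ such that
$$
E(\La')-E(\La'')=(y'y'')^{1-q}\prod_{c\in\F_q^\times}(y'-cy'').
$$
\item $\min(v(\La'),v(\La''))\ll\nu(\La)$.
\end{enumerate}
\end{lem}
\begin{proof}
We have $e_\La=e_{\La'}-\beta e_{\La'}^q$, since the two sides have the same simple zeros and the same derivative. This gives the isogeny and the first formula of (1). The second follows by comparing leading coefficients in $(x-\beta x^q)\circ\phi_T^{\La'}=\phi_T^\La\circ(x-\beta x^q)$.

Applying (1) to the inclusions of $\La'\cap\La''$ in $\La'$ and in $\La''$, we get $E(\La')-E(\La'')=(y'')^{1-q}-(y')^{1-q}$. This is (2). By (2) and \eqref{eqTors},
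$$
-\log\big(|E(\La')-E(\La'')|\,m_1^{q-1}\big)\leq O(\nu(\La)),
$$
and (3) follows from the ultrametric inequality.
\end{proof}

\subsection{Kronecker limit formula}
Put $Z_\La(s)=\sum_{0\neq\la\in\La}|\la|^{-rs}$ for $\mathrm{Re}(s)>1$. The following is a special case of \cite[Thm.\ 1.1]{Wei}.

\begin{prop}\label{propKLF}
$Z_\La$ has a meromorphic continuation, and
$$
Z_\La(0)=-1,\qquad \frac{Z_\La'(0)}{\ln q}=-\frac{r}{q^r-1}\log|\Delta(\La)|.
$$
\end{prop}
\begin{proof}
We have $Z_{T^{-1}\La}(s)=q^{rs}Z_\La(s)$. Splitting $T^{-1}\La$ into cosets of $\La$, we obtain
$$
(q^{rs}-q^r)Z_\La(s)=\sum_{\la\in\mathcal T}\Big(|\la|^{-rs}+\sum_{\substack{\kappa\in\La\\ 0<|\kappa|<|\la|}}\big(|\la|^{-rs}-|\kappa|^{-rs}\big)\Big).
$$
The right side is a finite sum with value $q^r-1$ at $s=0$. By \eqref{eqExp} and \eqref{eqProd}, its derivative there is $-r\sum_{\la\in\mathcal T}\ln|e_\La(\la)|=r\ln|\Delta(\La)|-r\ln q$. Both formulas follow.
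\end{proof}

\section{Complex multiplication}\label{sCM}

\subsection{Finite places}
The module $\phi^\fa$ is the restriction to $A$ of a Drinfeld $O_K$-module of rank $1$. We use the following facts about such modules; see \cite{Drinfeld}, \cite{Hayes}, \cite[Ch.\ 7]{Goss}.

\begin{thm}\label{thmCM}
There is $\Omega\in\Ci^\times$ with the following properties.
\begin{enumerate}
\item $g_l(\Omega\fb)\in H$ for all $l$ and all fractional ideals $\fb$.
\item If $\sigma\in\Gal(H/K)$ is the Artin symbol of $\fa^{-1}$, then there is $\Omega_\sigma\in\Ci^\times$ such that $\sigma(g_l(\Omega\fb))=g_l(\Omega_\sigma\fa\fb)$ for all $l$ and $\fb$.
\item Let $w$ be a place of $\bar F$ above a prime $\fP$ of $O_K$. Then $\phi^{\Omega\fb}$ is isomorphic over $\bar F$ to a module with good reduction at $w$. The torsion points of the latter which reduce to $0$ are those killed by a power of $\fP$.
\end{enumerate}
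\end{thm}

One constant $\Omega$ serves for all $\fb$ because, for an integral ideal $\fb$, the module with lattice $\Omega\fb^{-1}$ is the target of the isogeny from $\phi^{\Omega O_K}$ whose kernel is the $\fb$-torsion and whose linear coefficient is $1$. This construction commutes with automorphisms over $K$.

By (2), the $j(\fa)$ are conjugate over $K$. By (3), they are integral over $A$; more precisely,
\begin{equation}\label{eqGood}
\max_l|g_l(\Omega\fb)|_w^{1/N_l}=|\Delta(\Omega\fb)|_w^{1/N}\qquad\text{for finite } w.
\end{equation}

\begin{lem}\label{lemSplit}
$j(O_K)$ is a unit at all places above $T$ if and only if $K$ is $T$-split.
\end{lem}
\begin{proof}
Let $w$ lie above a prime $\fP\mid T$ with ramification index $e$ and residue degree $f$, and take a model with good reduction at $w$. Its $T$-torsion is isomorphic to $O_K/TO_K$, so exactly $q^{ef}$ of the $T$-torsion points reduce to $0$. Thus $ef$ is the least $l$ for which $g_l$ is a unit. Hence $|j(O_K)|_w=1$ if and only if $ef=1$.
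\end{proof}

From now on $K$ is $T$-split. Put $\fP_0=O_K$, and write
$$
E_i=E(\Omega\fP_i),\qquad j_i=j(\fP_i)\qquad (0\leq i\leq r).
$$
These are nonzero elements of $H$. For $1\leq i\leq r$ define
$$
x_i=\frac{E_i-E_0}{E_0},\qquad\text{so that}\qquad 1+x_i=\frac{E_i}{E_0}.
$$
For a finite place $w$, let $|\fP_i|_w=|T|_w$ if $w\mid\fP_i$, and $|\fP_i|_w=1$ otherwise.

\begin{lem}\label{lemFinite}
Let $w$ be a finite place of $H$, and let $1\leq i\neq k\leq r$. Then
\begin{align*}
|x_i|_w&=|T^q-T|_w\,|\fP_i|_w^{-q}\,|j_0|_w^{-1/N},\\
|1+x_i|_w&=|\fP_i|_w^{1-q}\,|j_i/j_0|_w^{1/N}.
\end{align*}
If $w\nmid T$, then $|x_i-x_k|_w=|x_i|_w$, and $\max(|j_i|_w,|j_k|_w)^{1/N}\geq|T^q-T|_w$.
\end{lem}
\begin{proof}
In a model with good reduction, the nonzero $T$-torsion points are integral, and their product is $T$ times a unit. So all of them are units if $w\nmid T$. By Theorem \ref{thmCM} (3), a nonzero $\fP_i$-torsion point $y$ satisfies $|y|_w^{q-1}=|\fP_i|_w$ for every $w$.

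Put $D_i=|\Delta(\Omega\fP_i)|_w^{1/N}$. After rescaling, Lemma \ref{lemIsog} (1) gives
$$
|E_i-E_0|_w=|\fP_i|_w^{-1}D_i,\qquad D_0=|\fP_i|_w^{q-1}D_i.
$$
In the same way, if $w\nmid T$, then $|\Delta(\Omega\fP_i\fP_k)|_w^{1/N}=D_0$, and Lemma \ref{lemIsog} (2) gives $|E_i-E_k|_w=D_0$. Since $|E_i|_w=|j_i|_w^{1/N}D_i/|T^q-T|_w$, the three equalities follow. The inequality is $\max(|E_i|_w,|E_k|_w)\geq|E_i-E_k|_w$.
\end{proof}

\subsection{Averages over ideal classes}
For a function $f$ on the ideal class group of $O_K$, let $\av{f}$ be its mean value. The infinite places of $H$ are permuted simply transitively by $\Gal(H/K)$. So, by Theorem \ref{thmCM} (2), sums over these places with weights $n_w$ are mean values of this kind. We put
$$
\tau=\av{t}.
$$

\begin{prop}\label{propTau}
We have $\tau\geq g_K/r-O(\log(g_K+2))$.
\end{prop}
\begin{proof}
Let $\zeta$ be the zeta function of $O_K$. Since $|\la|^r=\Nr(\la O_K)$, we have $(q-1)\zeta(s)=\sum_\fa \Nr(\fa)^sZ_\fa(s)$, where $\fa$ runs over representatives of the ideal classes. By Proposition \ref{propKLF} and the equality $V(\fa)=\Nr(\fa)V(O_K)$,
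$$
r\tau=\av{\log\mu}-\log V(O_K)-\frac{\zeta'(0)}{\zeta(0)\ln q}.
$$
The first term is nonnegative. By Riemann--Roch, for large $n$ there are $q^{nr+1-g_K}$ elements of $O_K$ of absolute value at most $q^n$. Comparing with \eqref{eqCount}, we get $\log V(O_K)=g_K+O(1)$.

Let $d_\infty\leq r$ be the degree of the infinite place of $K$, and put $u=q^{-s}$. By Weil's theorem,
$$
\zeta(s)=\frac{1-u^{d_\infty}}{(1-u)(1-qu)}\prod_{i=1}^{2g_K}(1-\alpha_iu),\qquad |\alpha_i|=q^{1/2},
$$
and the $\alpha_i$ are permuted by $\alpha\mapsto q/\alpha$. Therefore
$$
-\frac{\zeta'(0)}{\zeta(0)\ln q}=\sum_i\frac{\alpha_i}{\alpha_i-1}+O(1)=2g_K+\sum_{n\geq1}q^{-n}\sum_i\alpha_i^n+O(1).
$$
The curve of $K$ has at most $r(q^n+1)$ points over $\F_{q^n}$. Hence $|\sum_i\alpha_i^n|\leq\min(r(q^n+1),2g_Kq^{n/2})$, and the double sum is $O(\log(g_K+2))$.
\end{proof}

Let $\fa^*$ be the dual of $\fa$ for the trace form of $K/F$.

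\begin{lem}\label{lemDual}
We have $\mu(\fa^*)=\nu(\fa)$. Consequently, $\av{\mu}=\av{\nu}\ll\tau+2$.
\end{lem}
\begin{proof}
The algebra $K\otimes_F\Fi$ is a field, so there is $c>0$ with $\sup_{y\neq 0}|\Tr(xy)|/|y|=c|x|$ for all its elements $x$. It follows that the dual of an orthogonal basis of $\fa$, taken in reverse order, is an orthogonal basis of $\fa^*$. Its absolute values are the $1/(cm_i)$. This proves the first claim. The second follows from Lemma \ref{lemNu}, since $\fa\mapsto\fa^*$ permutes the ideal classes.
\end{proof}

For $1\leq i\leq r$ define
$$
\eps_i(\fa)=-\log|E(\fP_i\fa)-E(\fa)|-(q-1)\log m_1(\fa).
$$
At the infinite place $w$ corresponding to $\fa$ we have
\begin{equation}\label{eqxInf}
\log|x_i|_w=v(\fa)-\eps_i(\fa).
\end{equation}
We also put
$$
J=-\frac1N\sum_{w\text{ finite}}n_w\log|j_0|_w\geq0.
$$
By conjugacy, replacing $j_0$ by $j_i$ changes neither $J$ nor $\rad(K)$.

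\begin{lem}\label{lemEps}\hfill
\begin{enumerate}
\item $\av{v}+J=(q-1)\tau+q$ and $\av{\eps_i}=(q-1)\tau+q/r$.
\item $0\leq\eps_i(\fa)\ll\nu(\fa)$.
\item There is $\theta\in[0,1)$, depending only on $r$, such that for every $\fa$ the bound $\eps_i(\fa)\ll\mu(\fa)^\theta$ holds for all but at most $\lfloor r/2\rfloor$ indices $i$.
\end{enumerate}
\end{lem}
\begin{proof}
The first equality in (1) is the product formula for $j_0$, by \eqref{eqLogj}. By Lemma \ref{lemFinite} and \eqref{eqxInf}, the product formula for $x_i$ reads
$$
\av{v}-\av{\eps_i}-q+q/r+J=0.
$$
This gives the second equality.

Let $y_i$ be a shortest element of $\fa-\fP_i\fa$. By Lemma \ref{lemIsog} (1),
$$
\eps_i(\fa)=(q-1)\log\big(|e_{\fP_i\fa}(y_i)|/m_1\big).
$$
As $m_1\leq|y_i|\leq m_r$, part (2) follows from Lemma \ref{lemExp}.

Let $k=\lceil r/2\rceil$. The first $k$ vectors of an orthogonal basis of $\fa$ span a subspace of dimension $k$ in $\fa/T\fa=\bigoplus_i\fa/\fP_i\fa\cong\F_q^r$. At least $k$ coordinates are not identically zero on this subspace, so $|y_i|\leq m_k$ for at least $k$ indices $i$. For these, Lemma \ref{lemExp} gives $\eps_i(\fa)\ll(m_k/m_1)^{k-1}$. On the other hand, $\mu(\fa)\geq(m_k/m_1)^{r-k+1}$. Thus (3) holds with $\theta=(k-1)/(r-k+1)$.
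\end{proof}

By Jensen's inequality and Lemma \ref{lemDual},
\begin{equation}\label{eqJensen}
\av{\mu^\theta}\ll(\tau+2)^\theta.
\end{equation}

\section{A unit equation}\label{sUE}

We use Mason's inequality \cite{Mason} in the following form.

\begin{lem}\label{lemMason}
Suppose $z\in H$ is not a $p$-th power. Let $\Sigma$ be the set of places of $H$ at which $z$ or $1-z$ is not a unit. Then
$$
h(z)\leq\frac{2g_K-2}{r}+\frac{1}{[H:F]}\sum_{w\in\Sigma}\deg w.
$$
\end{lem}
\begin{proof}
The differential $dz$ is nonzero. Since $H/K$ is unramified, its divisor has degree $[H:K](2g_K-2)$ over $\F_q$. The order of $dz$ is at least $e-1$ at a zero of $z$ or $1-z$ of order $e$, at least $-e-1$ at a pole of $z$ of order $e$, and nonnegative elsewhere. The zero divisors of $z$ and $1-z$ and the polar divisor of $z$ all have degree $[H:F]h(z)$. Summing the orders gives the claim.
\end{proof}

The places above a place $w_0$ of $F$ contribute at most $\deg w_0$ to the last term in Lemma \ref{lemMason}.

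\begin{proof}[Proof of Theorem \ref{thmB} (1)]
By Lemma \ref{lemEps} (3),
$$
\sum_{i=1}^r\min(v,\eps_i)\leq\frac r2\,v+O(\mu^\theta).
$$
So there is an $i$ with $\av{\min(v,\eps_i)}\leq\frac12\av{v}+O((\tau+2)^\theta)$. Counting only the zeros of $x_i$ at the infinite places, and using \eqref{eqxInf} and Lemma \ref{lemEps} (1), we get
$$
h(x_i)\geq\av{\eps_i}-\av{\min(v,\eps_i)}\geq\frac{q-1}{2}\,\tau-O((\tau+2)^\theta)-O(1).
$$
By Proposition \ref{propTau},
$$
h(x_i)\geq\Big(\frac{q-1}{2}-\frac15\Big)\frac{g_K}{r}-O(1).
$$

On the other hand, $H/F$ is unramified above $T$. By Lemmas \ref{lemSplit} and \ref{lemFinite}, $x_i$ has a simple zero at each place above $\fP_k$ for $k\neq i$, so it is not a $p$-th power. Moreover, $x_i$ and $1+x_i$ are units at all finite places not dividing $(T^q-T)j_0j_i$. Lemma \ref{lemMason}, applied to $-x_i$, gives
$$
h(x_i)\leq\frac{2g_K}{r}+2\rad(K)+O(1).
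$$
Therefore $\rad(K)\geq\big(\frac{q-5}{4}-\frac1{10}\big)g_K/r-O(1)$. For $q\geq7$ the number in parentheses is at least $(q-5)/5$.
\end{proof}

\section{Common zeros at the boundary}\label{sB}

Put $c(\fa)=\min(v(\fa),\nu(\fa))$. This function is large only when $g_1$ and $\Delta$ are both small. In this section we prove:

\begin{thm}\label{thmGcd}
As $K$ runs over the $T$-split fields and $g_K\to\infty$, we have $\av{c}=o(\tau)$.
\end{thm}

We consider $M$ translates of $c$ by powers of $\fP_1$. We first show that they rarely overlap, so that the mean of their maximum is at least about $M\av{c}/r$. We then construct a modular form which bounds this mean by a multiple of $\sqrt M\,\tau$.

\subsection{Short vectors along a chain of ideals}
Fix $M\geq2$. Put $k_1=0$ and $k_{a+1}=r(k_a+3M)+1$, and define
$$
c^*(\fa)=\max_{1\leq a\leq M}c(\fP_1^{k_a}\fa).
$$

\begin{lem}\label{lemChain}
There is a constant $C_M$, independent of $K$, such that
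$$
M\av{c}\leq r\av{c^*}+2\av{\nu}+C_M.
$$
\end{lem}
\begin{proof}
Fix $\fa$. For $k\in\Z$, put $\fb_k=(\fP_1^k\fa)^*=\fP_1^{-k}\fa^*$, and let $y_k$ be a shortest nonzero element of $\fb_k$. The $\fb_k$ increase with $k$. By Lemma \ref{lemDual},
\begin{equation}\label{eqNuk}
\nu_k:=\nu(\fP_1^k\fa)=V(\fb_0)\,q^{-k}\,|y_k|^{-r}.
\end{equation}
Call $k$ \textit{recent} if $|y_k|<|y_{k-M}|$. If $k$ is not recent, then $\nu_k=q^{-M}\nu_{k-M}\leq\nu_{k-M}/M$.

Let $X>q^{k_M}$. We claim that at most $r-1$ of the $k_a$ are recent and satisfy $X\leq\nu_{k_a}\leq M^2X$. Suppose that $l_1<\cdots<l_r$ are such indices. If $y_{l_1},\dots,y_{l_r}$ were linearly independent, we would have
$$
V(\fb_0)q^{-l_r}=V(\fb_{l_r})\leq|y_{l_1}|^r\leq V(\fb_0)/X,
$$
which is false. So for some $1\leq s<r$ the vectors $y_{l_1},\dots,y_{l_s}$ are independent, and their $F$-span $W$ contains $y_l$, where $l=l_{s+1}$.

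Since $l$ is recent, $y_l\in\fb_k-\fb_{k-1}$ for some $k$ with $l-M<k\leq l$. Since $\ord_{\fP_1}(T)=1$, we have $T^ny_l\in\fb_{k-n}-\fb_{k-n-1}$ for all $n\geq0$. Hence
$$
[W\cap\fb_l:W\cap\fb_{l_s}]\geq q^{l-M-l_s},
$$
and consequently
$$
|y_l|^s\leq V(W\cap\fb_l)\leq q^{-(l-M-l_s)}|y_{l_1}|^s.
$$
But \eqref{eqNuk} gives $|y_l/y_{l_1}|^r\geq q^{-l}M^{-2}$. Thus $l-M-l_s\leq\frac sr(l+2\log M)$, and so $l\leq r(l_s+3M)$. This contradicts the choice of the $k_a$, and proves the claim.

Now put $X=c^*(\fa)/M$, and consider $\sum_ac(\fP_1^{k_a}\fa)$. If $X\leq q^{k_M}$, the sum is at most $C_M:=M^2q^{k_M}$. Otherwise we divide the indices into four groups.
\begin{itemize}
\item Those with $\nu_{k_a}<X$ contribute at most $c^*(\fa)$ in total.
\item One with $\nu_{k_a}>M^2X$ contributes at most $c^*(\fa)<\nu_{k_a}/M$.
\item One which is not recent contributes at most $\nu_{k_a-M}/M$.
\item At most $r-1$ indices remain, and each contributes at most $c^*(\fa)$.
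\end{itemize}
In all cases
$$
\sum_{a=1}^Mc(\fP_1^{k_a}\fa)\leq rc^*(\fa)+\frac1M\sum_{a=1}^M(\nu_{k_a}+\nu_{k_a-M})+C_M.
$$
Averaging over $\fa$ gives the lemma.
\end{proof}

\subsection{Isogenies over valued fields}
Let $\Bbbk\supset F$ be an algebraically closed field with a valuation $|\cdot|$, of any rank, such that $|T|<1$. Let $\Psi$ be a Drinfeld module of positive rank over $\Bbbk$, with $\Psi_T=Tx+\sum_{l\geq1}g_lx^{q^l}$. We call $\Psi$ \textit{normalized} if $\max_l|g_l|=1$. Every $\Psi$ is isomorphic to a normalized module, and we call $\Psi$ \textit{ordinary} if the latter has $|g_1|=1$.

\begin{lem}\label{lemVal}
Let $u:\Psi\to\Psi'$ be an isogeny of normalized modules.
\begin{enumerate}
\item The Gauss norm of $u$ is $1$. Moreover, $\Psi$ is ordinary if and only if $\Psi'$ is.
\item Suppose that the valuation is real, and write it additively, with $\ord(T)=1$. Let $\delta(u)$ be the valuation of the linear coefficient of $u$. Assume that $\ord g_1(\Psi)\geq\eta$, where $0<\eta\leq1$, and that $\ker u$ is a cyclic $A$-module killed by a power of $T$. Then $\delta(u)$ is bounded in terms of $q$ and $\eta$.
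\end{enumerate}
\end{lem}
\begin{proof}
(1) Write $\|\cdot\|_\rho$ for the Gauss norm of radius $\rho$, and put $\rho=\|u\|_1$. From $u\circ\Psi_T=\Psi_T'\circ u$ we get $\rho=\|\Psi_T'\|_\rho$. The right side is less than $\rho$ if $\rho<1$, and greater than $\rho$ if $\rho>1$. So $\rho=1$. Reducing the identity, we see that the reductions of $\Psi_T$ and $\Psi'_T$ vanish to the same order at $x=0$. The modules are ordinary exactly when this order is $q$.

(2) By (1), $\delta(u)=\sum_{0\neq y\in\ker u}\max(\ord y,0)$. The same formula for the isogeny $\Psi_T$ shows that nonzero $T$-torsion points have valuation at most $1$. If $\ord y>0$, then
$$
\ord\Psi_T(y)\geq\min(\ord y+\eta,\ q^2\ord y).
$$
Let $y$ have exact order $T^n$ and positive valuation. The valuations of $y,\Psi_T(y),\dots,\Psi_{T^{n-1}}(y)$ increase and lie in $(0,1]$. Each of the $n-1$ steps adds at least $\eta$ or multiplies by at least $q^2$, and the former happens at most $1/\eta$ times. So $\ord y\leq q^{-2(n-1-1/\eta)}$. A cyclic module has fewer than $q^n$ elements of order $T^n$. Hence $\delta(u)\leq\sum_{n\geq1}q^{n-2(n-1-1/\eta)}$.
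\end{proof}

\subsection{The ring attached to a sequence of fields}
Fix a sequence $(K_n)$ of $T$-split fields with $g_{K_n}\to\infty$, and number the primes above $T$ in each of them. Fix a nonprincipal ultrafilter on the indices $n$; ``almost all $n$'' refers to this ultrafilter. Let $\bH$ be the ultraproduct of the Hilbert class fields $H_n$.

For $\bk\in\Z^r$, write $\fP^\bk$ for the corresponding product of powers of $\fP_1,\dots,\fP_r$. Let $\be_1,\dots,\be_r$ be the standard basis of $\Z^r$, and put $\bone=\sum\be_i$. Define
$$
\gamma_{l,\bk}=\big(g_l(\Omega_n\fP^\bk)\big)_n\cdot Y^{N_l}\ \in\ \bH[Y].
$$
Let $\cR_\bk=F[\gamma_{1,\bk},\dots,\gamma_{r,\bk}]$, and let $\cR$ be the ring generated by all the $\cR_\bk$. These are domains, graded by the degree in $Y$. By Theorem \ref{thmCM} (2), there are isomorphisms of $F$-algebras
\begin{equation}\label{eqShift}
\cR_\bk\cong\cR_0,\qquad\gamma_{l,\bk}\mapsto\gamma_{l,0}.
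\end{equation}
Let $d\leq r$ be the dimension of $\cR_0$. We have $d\geq2$. Indeed, otherwise the $\gamma_{l,0}/\gamma_{1,0}^{N_l}$ would be algebraic over $F$. Then the modules $\phi^{O_{K_n}}$, for almost all $n$, would lie in finitely many isomorphism classes.

Let $\Phi_\bk$ be the Drinfeld module with coefficients $\gamma_{l,\bk}$. For $\bk'\geq\bk$, the inclusions $\fP^{\bk'}\subset\fP^\bk$ give an isogeny $u_{\bk',\bk}:\Phi_{\bk'}\to\Phi_\bk$ with linear coefficient $1$. It has coefficients in $\cR$ by Lemma \ref{lemIsog} (1). For $b\geq1$ the following statements hold for each $K_n$, and hence, by {\L}o\'s's theorem, in the ultraproduct:
\begin{equation}\label{eqKer}
u_{\bk+b\bone,\bk}=T^{-b}(\Phi_{\bk+b\bone})_{T^b}\ \text{ up to an isomorphism of the target},
\end{equation}
\begin{equation}\label{eqCyc}
\ker u_{\bk+b\be_i,\bk}\cong A/T^bA.
\end{equation}
Kernels are taken in an algebraic closure $\mathbf E$ of the fraction field of $\cR$.

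\begin{lem}\label{lemInt}
$\cR$ is integral over each $\cR_\bk$.
\end{lem}
\begin{proof}
Since $\fP^{\bone}=TO_K$, we have $\cR_{\bk+\bone}=\cR_\bk$. So it suffices to show that a valuation ring $\cO\subset\mathbf E$ containing $\cR_{\bk'}$ contains $\cR_\bk$ whenever $\bk\leq\bk'$. As $T$ is a unit of $\cO$, the reciprocals of the nonzero $T$-power torsion points of $\Phi_{\bk'}$ lie in $\cO$. Hence
\begin{equation}\label{equ}
u:=u_{\bk',\bk}=x\prod_{0\neq y\in\ker u}(1-x/y)
\end{equation}
has coefficients in $\cO$. So does its inverse as a power series, and therefore so does $(\Phi_\bk)_T=u\circ(\Phi_{\bk'})_T\circ u^{-1}$.
\end{proof}

\begin{prop}\label{propCodim}
No prime of height $1$ in $\cR_0$ contains both $\gamma_{1,0}$ and $\gamma_{r,0}$.
\end{prop}
\begin{proof}
Suppose that $\fQ_0$ is such a prime. Choose a valuation ring $\cO$ of $\mathbf E$ with center $\fQ_0$ on $\cR_0$, and let $\Bbbk\supset F$ be its residue field. By Lemma \ref{lemInt}, $\cO$ contains $\cR$, and its center $\fQ_\bk$ on $\cR_\bk$ satisfies $\dim\cR_\bk/\fQ_\bk=d-1\geq1$. In particular, the reduction $\Psi_\bk$ of $\Phi_\bk$ is a Drinfeld module of positive rank over $\Bbbk$.

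The $u_{\bk',\bk}$ reduce to isogenies $\bar u_{\bk',\bk}$. So all $\Psi_\bk$ have the rank of $\Psi_0$, which is less than $r$. Thus $\fQ_\bk$ is a minimal prime of $(\gamma_{r,\bk})$. Under \eqref{eqShift}, the $\fQ_\bk$ therefore correspond to only finitely many primes of $\cR_0$.

Since $g_1(\Psi_0)=0$, Lemma \ref{lemVal} (1) shows that no $\Psi_\bk$ is ordinary for any valuation of $\Bbbk$ with $|T|<1$. Let $\bar g_l$ be the coefficients of $\Psi_\bk$. If $\bar g_1\neq0$, it follows that $T$ is invertible in the ring $A[\bar g_2/\bar g_1^{N_2},\dots,\bar g_r/\bar g_1^{N_r}]$. Indeed, otherwise a valuation centered at a prime containing $T$ would make $\Psi_\bk$ ordinary. Whether or not $\bar g_1=0$, we obtain a relation
$$
\bar g_1^{\,m}=T\cdot P(\bar g_1,\dots,\bar g_r),
$$
where $m\geq 1$, and $P$ has coefficients in $A$ and is homogeneous of degree $m$ for the weights $N_l$. The existence of this relation depends only on the prime of $\cR_0$ corresponding to $\fQ_\bk$. So one value of $m$ works for all $\bk$.

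Now extend $\ord_T$ to a real valuation of $\Bbbk$, and replace each $\Psi_\bk$ by an isomorphic normalized module. The relations show that $\ord g_1(\Psi_\bk)\geq1/m$ for all $\bk$. By \eqref{equ}, the kernel of $\bar u_{\bk+b\be_i,\bk}$ is the image of the $A$-module $\cO\cap\ker u_{\bk+b\be_i,\bk}$, so it is cyclic by \eqref{eqCyc}. By Lemma \ref{lemVal} (2), the numbers $\delta(\bar u_{\bk+b\be_i,\bk})$ are bounded independently of $\bk$, $b$ and $i$.

The isogeny $\bar u_{b\bone,0}$ is a composite of $r$ isogenies of this kind, and $\delta$ is additive under composition. So $\delta(\bar u_{b\bone,0})$ is bounded as $b\to\infty$. But by \eqref{eqKer} and Lemma \ref{lemVal} (1), this isogeny is a unit multiple of $(\Psi_{b\bone})_{T^b}$. Thus $\delta(\bar u_{b\bone,0})=b$, a contradiction.
\end{proof}

\subsection{An auxiliary form}

\begin{lem}\label{lemAux}
For each $M\geq 2$ there is a constant $C'_M$, independent of $n$, such that for almost all $n$ the field $K=K_n$ satisfies
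$$
\av{c^*}\leq O(\sqrt M\,\tau)+C_M'.
$$
\end{lem}
\begin{proof}
Let $\cS$ be the normalization of the ring generated by the $\cR_{k_a\be_1}$, $1\leq a\leq M$. It is a graded subring of $\bH[Y]$ of dimension $d$. By Lemma \ref{lemInt}, it is finite over each $\cR_{k_a\be_1}$, and in particular over $\cR_0$. Put
$$
f_a=\gamma_{1,k_a\be_1}^N,\qquad f'_a=\gamma_{r,k_a\be_1}.
$$
These are nonzero elements of degree $N$. By \eqref{eqShift} and Proposition \ref{propCodim}, no prime of height $1$ in $\cS$ contains both. As $\cS$ is normal, $f_a^B,(f_a')^B$ is a regular sequence for every $B\geq1$.

Let $\chi(D)=\dim_F\cS_D$. For large, sufficiently divisible $D$ this is a polynomial in $D$ of degree $d-1$. Put $L=r\lceil\sqrt M\,\rceil+1$ and $D=LBN$. The part of degree $D$ of the ideal $(f_a^B,(f_a')^B)$ has codimension
$$
\chi(D)-2\chi(D-BN)+\chi(D-2BN)
$$
in $\cS_D$. As $B\to\infty$ through sufficiently divisible values, the ratio of this codimension to $\chi(D)$ tends to
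$$
\frac{L^{d-1}-2(L-1)^{d-1}+(L-2)^{d-1}}{L^{d-1}}\leq\frac{(d-1)(d-2)}{L^2}<\frac1M.
$$
So we may fix $B$ and a nonzero $\Theta\in\cS_D$ lying in all $M$ ideals:
\begin{equation}\label{eqTheta}
\Theta=\alpha_af_a^B+\alpha'_a(f'_a)^B,\qquad\alpha_a,\alpha_a'\in\cS_{D-BN},\quad 1\leq a\leq M.
\end{equation}

Let $\alpha$ be one of $\Theta,\alpha_a,\alpha_a'$. It is represented by a sequence $\alpha^{(n)}\in H_n$, and it satisfies a homogeneous monic equation over $\cR_0$. These finitely many equations, and \eqref{eqTheta}, hold for almost all $n$. For such $n$ and every place $w$ of $H_n$,
\begin{equation}\label{eqBound}
|\alpha^{(n)}|_w\leq C_w\Big(\max_l|g_l(\Omega_nO_K)|_w^{1/N_l}\Big)^{\deg\alpha}.
\end{equation}
Here $C_w$ depends on the place of $F$ below $w$ but not on $n$, and it equals $1$ above all but finitely many places of $F$.

Consider $\vartheta=\Theta^{(n)}/\Delta(\Omega_nO_K)^{LB}$, which is nonzero for almost all $n$. At a finite place, \eqref{eqGood} and \eqref{eqBound} give $|\vartheta|_w\leq C_w$. Let $w$ be the infinite place corresponding to $\fa$. The ratios $m_1(\fP_1^{k_a}\fa)/m_1(\fa)$ lie between $1$ and $q^{k_M}$. So \eqref{eqCoeff}, \eqref{eqTheta} and \eqref{eqBound} give, for every $a$,
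$$
\frac{\log|\vartheta|_w}{BN}\leq L(q-1)t(\fa)-\min\big(v,(q-1)t\big)(\fP_1^{k_a}\fa)+C,
$$
with $C$ independent of $n$ and $\fa$. By Lemma \ref{lemNu},
$$
c\leq q^{3r}\big(\min(v,(q-1)t)+2q\big).
$$
For each $\fa$, choose $a$ with $c(\fP_1^{k_a}\fa)=c^*(\fa)$. The product formula for $\vartheta$ now gives $\av{c^*}\leq q^{3r}L(q-1)\tau+C'_M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmGcd}]
Suppose there are $\eta>0$ and a sequence $(K_n)$ with $g_{K_n}\to\infty$ and $\av{c}\geq\eta\tau$. By Lemmas \ref{lemDual}, \ref{lemChain} and \ref{lemAux}, for each $M$ and almost all $n$ we have
$$
M\eta\tau\leq O(\sqrt M\,\tau)+C_M'',
$$
with $C''_M$ independent of $n$. By Proposition \ref{propTau}, $\tau\to\infty$ along the sequence. Hence $\eta\ll M^{-1/2}$ for every $M$, which is absurd.
\end{proof}

\section{Singular units}\label{sP}

For $q=3$ the height of $x_i$ is still not large enough. We replace $x_i$ by a cross-ratio of $0,E_0,E_i,E_k$.

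\begin{proof}[Proof of Theorem \ref{thmB} (2)]
Fix $i$. By Lemma \ref{lemEps} (3),
$$
\sum_{k\neq i}\min(\eps_i,\eps_k)\leq(\lfloor r/2\rfloor-1)\eps_i+O(\mu^\theta).
$$
So, by \eqref{eqJensen}, there is $k\neq i$ with
\begin{equation}\label{eqPair}
\av{\min(\eps_i,\eps_k)}\leq\tfrac12\av{\eps_i}+o(\tau).
\end{equation}
Put
$$
z=\frac{x_k(1+x_i)}{x_i(1+x_k)},\qquad\text{so that}\qquad 1-z=\frac{x_i-x_k}{x_i(1+x_k)}.
$$
By Lemma \ref{lemFinite}, at every finite place
$$
|z|_w=\frac{|\fP_i|_w}{|\fP_k|_w}\,|j_i/j_k|_w^{1/N},
$$
and $|1-z|_w=|j_0/j_k|_w^{1/N}$ if $w\nmid T$. In particular, $z$ has simple zeros above $\fP_i$, so it is not a $p$-th power. Lemma \ref{lemMason} and Proposition \ref{propTau} give
\begin{equation}\label{eqUpper}
h(z)\leq\frac{2g_K}{r}+3\rad(K)+O(1)\leq2\tau+3\rad(K)+o(\tau).
\end{equation}

We now bound $h(z)$ from below. At a finite place $w\nmid T$, the last inequality of Lemma \ref{lemFinite} shows that
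$$
\log\max(1,|z|_w)\geq\log|T^q-T|_w-\frac1N\log|j_k|_w.
$$
Since $j_k$ is a unit above $T$, the finite places contribute at least $J-q$ to $h(z)$.

Write $v_i(\fa)=v(\fP_i\fa)$ and $v_k(\fa)=v(\fP_k\fa)$. At the infinite place corresponding to $\fa$,
$$
\log|z|_w=(\eps_i+v_k)-(\eps_k+v_i)+O(1).
$$
The four functions on the right are nonnegative. Hence
\begin{align*}
\log\max(1,|z|_w)\geq{}&\eps_i+v_k-\min(\eps_i+v_k,\eps_k+v_i)-O(1)\\
\geq{}&\eps_i+v_k-\min(\eps_i,\eps_k)\\
&-\min(\eps_i,v_i)-\min(\eps_k,v_k)-\min(v_i,v_k)-O(1).
\end{align*}
By Lemma \ref{lemEps} (2) and Lemma \ref{lemIsog} (3), each minimum in the last line is $\ll c(\fP_i\fa)+c(\fP_k\fa)$. By Theorem \ref{thmGcd}, its mean is $o(\tau)$. Using \eqref{eqPair} and Lemma \ref{lemEps} (1), we obtain
$$
h(z)\geq\tfrac12\av{\eps_i}+\av{v}+J-o(\tau)=\tfrac32(q-1)\tau-o(\tau).
$$
Comparison with \eqref{eqUpper} gives
$$
\rad(K)\geq\frac{3q-7}{6}\,\tau-o(\tau).
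$$
The coefficient is positive for $q\geq3$, so the claim follows from Proposition \ref{propTau}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Replacing $T$ by $T+a$ with $a\in\F_q$ does not change the coefficients $g_l$. So we may assume that $(T)\notin S$. Suppose $j(\fa)$ is an $S$-unit, where $\fa$ is a fractional ideal of $O_K$. Then so is its conjugate $j(O_K)$. By Lemma \ref{lemSplit}, $K$ is $T$-split, and
$$
\rad(K)\leq\sum_{\fl\in S}\deg\fl.
$$
By Theorem \ref{thmB}, $g_K$ is bounded. There are finitely many function fields over $\F_q$ of bounded genus, up to isomorphism, and each contains finitely many functions of degree $r$. So there are finitely many possibilities for $K$. Each of them has finitely many ideal classes.
\end{proof}

\end{document}
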